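\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\rest}{\restriction}
\newcommand{\power}{\mathscr{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GMP}{\mathsf{GMP}}

\title[Almost Kurepa Suslin trees from finite conditions]{Almost Kurepa Suslin trees and guessing models from finite conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Lambie-Hanson and Stejskalov\'a showed that, relative to a supercompact cardinal, the guessing
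  model property at $\omega_2$ can hold alongside an almost Kurepa Suslin tree, so that a ccc
  forcing of size $\omega_1$ can destroy it. We give a shorter proof. It uses finite conditions,
  which are amalgamated by taking unions, and a labelling of the tree by a free group. No
  iteration or fusion argument is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Several large cardinal notions can be recast as compactness principles that make sense at
$\omega_2$, and one then wants to know how much forcing such a principle can withstand. The
principle corresponding in this way to supercompactness is the \emph{guessing model property},
$\GMP$, which comes from work of Wei\ss\ \cite{weiss} and of Viale and Wei\ss\ \cite{vw}. It follows
from the Proper Forcing Axiom, implies the tree property at $\omega_2$, and is preserved by adding
any number of Cohen reals \cite{hlhs}.

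Lambie-Hanson and Stejskalov\'a \cite{lhs} recently proved that $\GMP$ need not survive ccc forcing.
Their witness is an \emph{almost Kurepa} Suslin tree: a Suslin tree that forces itself to have
$\omega_2$ cofinal branches. This paper gives a simpler proof of their main result, Theorem A of
\cite{lhs}.

\begin{thma}
  Given a supercompact cardinal, there is a forcing extension with the following properties:
  \begin{enumerate}
    \item some Suslin tree is almost Kurepa;
    \item $\GMP$ holds.
  \end{enumerate}
  Over this extension, a ccc forcing of size $\omega_1$ forces the failure of $\GMP$.
\end{thma}

As in \cite{lhs}, the argument also yields a result from a much smaller hypothesis.

\begin{corollary}\label{cor:inacc}
  Given an inaccessible cardinal, there is a forcing extension that contains an almost Kurepa
  Suslin tree and no weak Kurepa tree.
\end{corollary}

Both proofs of Theorem A add $\omega_2$ automorphisms to a free Suslin tree. In \cite{lhs}, the
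automorphisms are approximated by countable families of Cohen names for countable partial
automorphisms. The main step there is a fusion of length $\omega$. It mixes names for pairs of
conditions while keeping the automorphisms ``separated'' on growing finite sets, so that they extend
to a limit level. It relies on five lemmas from \cite{ks} and on versions of these for names.

Here the conditions are finite, so there are no limits to take and no names to mix. Separation is
arranged in advance, by labelling the nodes of the tree with elements of a free group. As a result,
each requirement on a condition concerns just two of its members, and every amalgamation is a
union. One reflection lemma then gives properness, the preservation of the Suslin tree, and the
approximation property for quotients.

The argument owes the following to earlier work.
\begin{itemize}
  \item Adding automorphisms to a free Suslin tree, and using its derived trees to respect finitely
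  many commitments, is the method of Krueger and Stejskalov\'a \cite{ks}. Our patterns and
  Lemma~\ref{lem:key} correspond to their separation and 1-Key Property.
  \item The two density lemmas in Subsection~\ref{sub:dense} are modelled on those of
  \cite[Section 3.3]{lhs}. In particular, the comparison of three conditions in
  Lemma~\ref{lem:split} is taken from there. The final lifting argument is standard and is also
  used there.
  \item Models as side conditions go back to Todor\v{c}evi\'c \cite{tod}. Ours are a variant of
  those of Mitchell \cite{mitchell}, Neeman \cite{neeman} and Krueger \cite{adequate}. Cox and
  Krueger \cite{ck1} used finite sets of pairwise compatible models to force $\GMP$. Jakob and
  Krueger \cite{jk} have proposed another simplification of side conditions, in which a
  combinatorial principle supplies the models. We use no such principle; having seen only excerpts
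  of \cite{jk}, we make no comparison with its applications.
  \item Finite partial isomorphisms of trees were used by Abraham and Shelah \cite{as85}. Krueger
  and Martinez Mendoza \cite{km} added an almost Kurepa Suslin tree by finite conditions, assuming
  $\square_{\omega_1}$, which contradicts $\GMP$. Krueger and Stejskalov\'a \cite{ks2} combined
  finite conditions with side conditions to obtain $\GMP$ together with a strongly non-saturated
  Aronszajn tree.
\end{itemize}
We know of no earlier source for the free group labelling or for the way it is tied to the side
conditions. No lemma from the papers just listed is assumed below. Beyond textbook forcing, we quote
only Facts~\ref{fact:free} and~\ref{fact:wkh}. The separate Theorem B of \cite{lhs} is not treated
here.

Section~\ref{sect:prelim} fixes the terminology and the labelling. Section~\ref{sect:main} defines
the forcing and proves Theorem A and Corollary~\ref{cor:inacc}. Section~\ref{sect:questions} records
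a question.

\subsection{Notation and conventions}

We write $q \le p$ when $q$ is the stronger condition. When a tree is used as a forcing, higher nodes
are stronger. The image of a set $X$ under a function $f$ is $f[X]$. The letter $\chi$ stands for a
sufficiently large regular cardinal.

\section{Preliminaries}\label{sect:prelim}

\subsection{Trees}

An \emph{$\omega_1$-tree} is a tree $T$ of height $\omega_1$ whose levels $T_\alpha$ are countable.
For $\xi \le \height(x)$, the node of height $\xi$ below $x$ is $x \rest \xi$. We call $T$
\emph{normal} if it has a single root, every node has extensions on all higher levels, and nodes on
limit levels are determined by their predecessors. It is \emph{infinitely splitting} if every node
has infinitely many immediate successors, and \emph{Suslin} if its chains and antichains are
countable. For an infinitely splitting tree it suffices to check antichains.

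A \emph{weak Kurepa tree} is a tree of height and size $\omega_1$ with at least $\omega_2$ cofinal
branches. It is a \emph{Kurepa tree} if its levels are countable. A Suslin tree $T$ is \emph{almost
Kurepa} if $T$ forces that $T$ is a Kurepa tree.

By a \emph{tuple} we always mean a nonempty finite injective sequence
$\vec x = \langle x_i \mid i < \ell \rangle$ of nodes from one level. Tuples are compared and
restricted coordinatewise. The \emph{derived tree} $T_{\vec x}$ consists of all tuples
$\vec y \ge \vec x$, and $T$ is \emph{free} if all of its derived trees are Suslin.

\begin{fact}[Jensen; see {\cite[Section 2]{as93}}]\label{fact:free}
  Under $\diamondsuit$, there is a normal, infinitely splitting, free Suslin tree.
\end{fact}

Freeness will be used only through the next lemma.

\begin{lemma}\label{lem:generic}
  Suppose that
  \begin{itemize}
    \item $T$ is a free Suslin tree, $T \in N \prec H(\chi)$, $N$ is countable, and
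    $\delta = N \cap \omega_1$;
    \item $\vec x \le \vec z$ are tuples with $\height(\vec x) < \delta = \height(\vec z)$;
    \item $D \in N$ is a dense subset of $T_{\vec x}$.
  \end{itemize}
  Then $\vec z \rest \beta \in D$ for some $\beta < \delta$.
\end{lemma}

\begin{proof}
  Choose in $N$ a maximal antichain $A$ of $T_{\vec x}$ with $A \subseteq D$. It is countable, so
  $A \subseteq N$ and its members have height less than $\delta$. One of them is comparable with
  $\vec z$.
\end{proof}

\subsection{Guessing models and approximation}

\begin{definition}
  A model $X \prec H(\theta)$ is \emph{guessing} if the following holds whenever
  $d \subseteq x \in X$: if $d \cap z \in X$ for all countable $z \in X$, then $d \cap X = e \cap X$
  for some $e \in X$. The principle $\GMP$ says that, for every regular $\theta \ge \omega_2$, the
  guessing models form a stationary subset of $\power_{\omega_2}(H(\theta))$.
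\end{definition}

\begin{fact}[Cox--Krueger \cite{ck2}]\label{fact:wkh}
  Under $\GMP$ there are no weak Kurepa trees.
\end{fact}

A pair $W \subseteq W'$ of transitive models of $\mathsf{ZFC}$ has the
\emph{$\omega_1$-approximation property} if the following holds whenever $b \in W'$ and
$b \subseteq x \in W$: if $b \cap z \in W$ for every $z \subseteq x$ that lies in $W$ and is
countable there, then $b \in W$. It is enough to check this when $x$ is an ordinal.

\subsection{Labelling a tree by a free group}\label{sub:label}

Let $F$ be the free group on a countably infinite set $\Sigma \subseteq V_\omega$ of generators.
Every normal, infinitely splitting $\omega_1$-tree $T$ has a labelling $c : T \to F$ with the
following property:
\begin{equation}\label{eq:label}
  \parbox{0.82\textwidth}{if $\delta < \omega_1$ is a limit ordinal, $\height(x) < \delta$ and
  $w \in F$, then there is $y \in T_\delta$ with $x < y$ and $c(y) = w$.}
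\end{equation}
Indeed, for each $\delta$ there are countably many pairs $(x,w)$ to consider, and each such $x$ has
infinitely many extensions in $T_\delta$. We can therefore choose a different $y$ for each pair.

\section{Forcing an almost Kurepa Suslin tree with guessing models}\label{sect:main}

Throughout this section, $\kappa$ is inaccessible, $T$ is a normal, infinitely splitting, free Suslin
tree with underlying set $\omega_1$, and $c$ is a labelling satisfying \eqref{eq:label}.

We will add automorphisms $g_\gamma$ of $T$, for $\gamma < \kappa$. To keep $T$ Suslin, we must be
able to steer one node into a dense set while carrying along finitely many commitments of the form
$g_\gamma(x) = y$. This can be done if the commitments form a forest. Accordingly, each model $N$ in
a side condition will assign distinct generators of $F$ to the indices $\gamma \in N$. On level
$N \cap \omega_1$, the map $g_\gamma$ will have to multiply labels by its generator. Since $F$ is
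free, no cycle can then form on that level.

\subsection{A forcing with finite conditions}

Call an ordinal $\mu \le \kappa$ a \emph{cut} if it has uncountable cofinality.

\begin{definition}[Items]
  An \emph{item} is an object of one of the following two kinds.
  \begin{itemize}
    \item An \emph{arrow} is a triple $(\gamma,x,y)$, where $\gamma < \kappa$ and $x,y \in T$ have
    the same height. This is also the \emph{height} of the arrow. Its \emph{index} is $\gamma$, its
    \emph{support} is $\{\gamma\}$, and its \emph{truncations} are the arrows
    $(\gamma, x \rest \xi, y \rest \xi)$ for $\xi \le \height(x)$.
    \item A \emph{marker} is an injection $m : N \cap V_\mu \to \Sigma$, where $N \prec V_\kappa$ is
    countable and $\mu$ is a cut. Its \emph{height} is $N \cap \omega_1$, its \emph{support} is
    $\dom(m)$, and its \emph{truncations} are the markers $m \rest V_\nu$, where $\nu$ is a cut.
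  \end{itemize}
  For markers $m$ and $n$, we abbreviate $m \rest \dom(n)$ by $m|n$.
\end{definition}

Truncating a marker does not change its height. If $\mu$ is a cut, then an item belongs to $V_\mu$
exactly when its support is a subset of $V_\mu$. For markers $k$ and $m$, we also have:
\begin{equation}\label{eq:closed}
  \parbox{0.82\textwidth}{if $k \in \dom(m)$, then $\height(k) < \height(m)$,
  $\dom(k) \subseteq \dom(m)$, and every truncation of $k$ belongs to $\dom(m)$.}
\end{equation}
This follows by elementarity, since $k$ is countable and each proper truncation of $k$ is definable
from $k$ and the rank of some element of $\dom(k)$.

\begin{definition}[Agreement]
  We define a symmetric relation on items.
  \begin{enumerate}[(a)]
    \item Arrows $(\gamma,x,y)$ and $(\gamma',x',y')$ \emph{agree} if $\gamma \ne \gamma'$ or, for
    all $\xi \le \min\{\height(x),\height(x')\}$,
    \[
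      x \rest \xi = x' \rest \xi \iff y \rest \xi = y' \rest \xi .
    \]
    \item An arrow $(\gamma,x,y)$ and a marker $m$ of height $\delta$ \emph{agree} if
    $\gamma \notin \dom(m)$, or $\height(x) < \delta$, or
    \[
      c(y \rest \delta) = c(x \rest \delta) \cdot m(\gamma).
    \]
    \item Markers $m$ and $n$ with $\height(m) < \height(n)$ \emph{agree} if $m|n$ is a truncation
    of $m$ and an element of $\dom(n)$. Markers $m$ and $n$ of equal height \emph{agree} if
    $m|n = n|m$ and this function is a truncation of both.
  \end{enumerate}
\end{definition}

\begin{definition}
  $\PP$ is the poset of finite sets of pairwise agreeing items, ordered by reverse inclusion.
\end{definition}

Thus two conditions are compatible exactly when their union is a condition, and the union of
finitely many pairwise compatible conditions is a condition. Every item agrees with itself and is a
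truncation of itself.

\begin{lemma}[Truncation]\label{lem:trunc}
  Let $u$ and $v$ be items, and let $u'$ be a truncation of $u$.
  \begin{enumerate}
    \item If $u$ agrees with $v$, then so does $u'$.
    \item If $u'$ agrees with $v$, then so does $u$, provided that either $u$ is an arrow and
    $\height(v) \le \height(u')$, or $u$ is a marker and $\dom(u) \cap \supp(v) \subseteq \dom(u')$.
    \item If $m$ and $n$ are agreeing markers with $\height(n) \le \height(m)$, then every item in
    $\dom(n)$ agrees with $m$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $u$ or $v$ is an arrow, then (1) and (2) are immediate from clauses (a) and (b). So let both be
  markers, with $u' = u \rest V_\mu$.

  For (1), note that $u'|v = (u|v) \rest V_\mu$ and $v|u' = (v|u) \rest V_\mu$. The requirements in
  (c) about truncations and equality therefore pass from $u$ to $u'$. If $u|v \in \dom(v)$, then
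  $u'|v \in \dom(v)$ by \eqref{eq:closed}. If $v|u \in \dom(u)$, then
  $v|u' \in \dom(u) \cap V_\mu = \dom(u')$, again by \eqref{eq:closed}.

  For (2), we have $u|v = u'|v$ and $v|u = v|u'$. Moreover $\dom(u') \subseteq \dom(u)$, and
  truncations of $u'$ are truncations of $u$.

  For (3), an arrow in $\dom(n)$ has height less than $\height(m)$, so it agrees with $m$. Let
  $k \in \dom(n)$ be a marker. By (c), there is a cut $\mu$ with
  $\dom(n) \cap \dom(m) = \dom(n) \cap V_\mu$. By \eqref{eq:closed}, $\height(k) < \height(m)$ and
  $k|m = k \rest V_\mu \in \dom(n) \cap V_\mu \subseteq \dom(m)$.
\end{proof}

For a cut $\mu < \kappa$, let $\PP_\mu = \PP \cap V_\mu$. Given $p \in \PP$, form $p \rest \mu$ by
replacing each marker $m \in p$ with $m \rest V_\mu$ and deleting the arrows of index at least $\mu$.
By Lemma~\ref{lem:trunc}(1), $p \rest \mu \in \PP_\mu$. This operation commutes with unions.

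\begin{lemma}[Restriction]\label{lem:rest}
  Let $\mu < \kappa$ be a cut.
  \begin{enumerate}
    \item A condition $s \in \PP_\mu$ is compatible with $p \in \PP$ if and only if it is compatible
    with $p \rest \mu$. Hence $\PP_\mu$ is a regular suborder of $\PP$, and the quotient by a
    $\PP_\mu$-generic filter $K$ is $\PP/K = \{p \in \PP \mid p \rest \mu \in K\}$.
    \item $\PP$ has the $\kappa$-cc.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The members of $s$ have supports contained in $V_\mu$, so they agree with the deleted arrows. Now
  (1) follows from Lemma~\ref{lem:trunc}(1) and (2).

  For (2), let $\langle p_\nu \mid \nu < \kappa \rangle$ be a sequence of conditions. For each cut
  $\nu < \kappa$ we have $p_\nu \rest \nu \in V_\nu$. By Fodor's lemma and inaccessibility, there are
  cuts $\nu < \nu'$ with $p_\nu \rest \nu = p_{\nu'} \rest \nu'$ and $p_\nu \in \PP_{\nu'}$. By (1),
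  $p_\nu$ is compatible with $p_\nu \rest \nu$, that is, with $p_{\nu'} \rest \nu'$. By (1) again, it
  is compatible with $p_{\nu'}$.
\end{proof}

If $G$ is $\PP$-generic, we write $G_\mu$ for $G \cap \PP_\mu$. Call a countable $N \prec H(\chi)$
\emph{suitable} if $\kappa, T, c, \PP \in N$. A \emph{marker for $N$} is any injection
$n : N \cap V_\kappa \to \Sigma$. By Lemma~\ref{lem:trunc}(3) with $m = n$,
\begin{equation}\label{eq:top}
  p \cup \{n\} \in \PP \quad \text{whenever } p \in \PP \cap N \text{ and } n
  \text{ is a marker for } N.
\end{equation}

\subsection{Patterns and reflection}

For $p \in \PP$ and $\gamma < \kappa$, let $g^p_\gamma$ be the set of pairs $(x,y)$ such that
$(\gamma,x,y)$ is a truncation of an arrow in $p$. By clause (a), $g^p_\gamma$ is an isomorphism
between two downward closed subsets of $T$, each generated by finitely many nodes.

\begin{lemma}[Extension]\label{lem:ext}
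  For all $p \in \PP$, $\gamma < \kappa$ and $x \in T$, there are nodes $y$ and $y'$ such that
  $p \cup \{(\gamma,x,y)\}$ and $p \cup \{(\gamma,y',x)\}$ are conditions.
\end{lemma}

\begin{proof}
  We find $y$; the argument for $y'$ is the same, with inverses. An arrow from the root to itself
  agrees with every item, so we may assume that $g = g^p_\gamma$ is nonempty. By normality, there is
  a largest $\xi \le \height(x)$ with $x \rest \xi \in \dom(g)$. If $\xi = \height(x)$, take
  $y = g(x)$.

  Otherwise, choose an immediate successor of $g(x \rest \xi)$ outside the range of $g$. Extend it to
  a node $y$ of the same height as $x$, in such a way that
  \[
    c(y \rest \delta) = c(x \rest \delta) \cdot m(\gamma)
  \]
  whenever $m \in p$ is a marker of height $\delta \in (\xi, \height(x)]$ with
  $\gamma \in \dom(m)$. This is possible by \eqref{eq:label}: only finitely many limit levels are
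  involved, and markers of equal height give the same value $m(\gamma)$. Up to level $\xi$, the arrow
  $(\gamma,x,y)$ is a truncation of an arrow in $p$. Above level $\xi$, it respects the markers in
  $p$ and avoids the domain and range of $g$. So it agrees with every member of $p$.
\end{proof}

\begin{definition}[Patterns]
  Regard a finite set $\Pi \subseteq \kappa \times \ell \times \ell$, where $0 < \ell < \omega$, as a
  multigraph on $\ell$ in which each triple $(\gamma,i,j)$ is an edge joining $i$ and $j$. We call
  $\Pi$ a \emph{pattern} if this multigraph has no cycles; loops and double edges count as cycles.
  For a tuple $\vec y$ of length $\ell$, let
  \[
    \Pi(\vec y) = \{(\gamma,y_i,y_j) \mid (\gamma,i,j) \in \Pi\}.
  \]
  A condition $p$ \emph{ends in} $\Pi(\vec y)$ if $\Pi(\vec y) \subseteq p$ and every member of $p$
  has height at most $\height(\vec y)$.
\end{definition}

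The next two lemmas move a pattern up the tree. In the first, the condition says nothing above the
pattern, and any extension of the tuple will do. In the second, the condition is arbitrary, and we
can still prescribe one coordinate.

\begin{lemma}[Lifting]\label{lem:lift}
  Suppose that $\Pi$ is a pattern and $p$ ends in $\Pi(\vec y)$.
  \begin{enumerate}
    \item If $\vec w \ge \vec y$, then $p \cup \Pi(\vec w)$ is a condition, and it ends in
    $\Pi(\vec w)$.
    \item If $\vec w^0, \vec w^1 > \vec y$ differ in every coordinate on level
    $\height(\vec y) + 1$, then $p \cup \Pi(\vec w^0) \cup \Pi(\vec w^1)$ is a condition.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The new arrows agree with the members of $p$ by Lemma~\ref{lem:trunc}(2). Consider two distinct new
  arrows with the same index, coming from triples $(\gamma,i,j)$ and $(\gamma,i',j')$. The
  equivalence in (a) holds for $\xi \le \height(\vec y)$, because $\Pi(\vec y) \subseteq p$. In
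  particular, $i = i'$ if and only if $j = j'$. For larger $\xi$, both sides of the equivalence are
  false. If $i \ne i'$, this is because $\vec y$ is injective. If $i = i'$, then one arrow comes from
  $\vec w^0$ and the other from $\vec w^1$, and it follows from the hypothesis of (2).
\end{proof}

\begin{lemma}[Steering]\label{lem:key}
  Suppose that
  \begin{itemize}
    \item $\Pi$ is a pattern and $\Pi(\vec y) \subseteq p \in \PP$;
    \item $t \ge y_0$, and every member of $p$ has height at most $\height(t)$.
  \end{itemize}
  Then there is $\vec w \ge \vec y$ with $w_0 = t$ such that $p \cup \Pi(\vec w)$ is a condition
  ending in $\Pi(\vec w)$. In particular, the conditions ending in $\Pi(\vec w)$ for some
  $\vec w \ge \vec y$ are dense below $p$.
\end{lemma}

\begin{proof}
  Put $w_0 = t$. In every other component of $\Pi$, pick one vertex $i$ and any $w_i \ge y_i$ of the
  same height as $t$. Now move outward along the edges. Since there are no cycles, when we reach an
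  edge $(\gamma,i,j)$, exactly one of $w_i$ and $w_j$ has been defined. Use Lemma~\ref{lem:ext} to
  choose the other, and add $(\gamma,w_i,w_j)$ to the condition built so far. As this arrow agrees
  with $(\gamma,y_i,y_j)$, we have both $w_i \ge y_i$ and $w_j \ge y_j$.
\end{proof}

We can now show that, as far as a suitable model is concerned, a condition containing its marker
amounts to a smaller condition together with a pattern.

\begin{lemma}[Reflection]\label{lem:reflect}
  Suppose that
  \begin{itemize}
    \item $N$ is suitable, $\delta = N \cap \omega_1$, and $z \in T_\delta$;
    \item $q \in \PP$ contains a marker $n$ for $N$.
  \end{itemize}
  Then $N$ contains a pattern $\Pi$, a tuple $\vec x$, and a condition $\bar q$ such that:
  \begin{enumerate}
    \item $q \cap N \subseteq \bar q$, and $\bar q$ ends in $\Pi(\vec x)$;
    \item every dense $D \subseteq T_{\vec x}$ in $N$ has an element $\vec w \in N$, with $w_0 < z$,
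    such that $q$ is compatible with each $r \le \bar q$ in $N$ that ends in $\Pi(\vec w)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose a tuple $\vec z$ from $T_\delta$, with $z_0 = z$, that lists $x \rest \delta$ and
  $y \rest \delta$ for every arrow $(\gamma,x,y) \in q$ of height at least $\delta$. Let
  \[
    \Pi = \{(\gamma,i,j) \mid \gamma \in N \cap \kappa \text{ and } g^q_\gamma(z_i) = z_j\}.
  \]
  This is a finite subset of $N$, so it belongs to $N$. By clause (b), each $(\gamma,i,j) \in \Pi$
  satisfies $c(z_j) = c(z_i) \cdot n(\gamma)$. A cycle in $\Pi$ would therefore give an equation
  \[
    n(\gamma_1)^{\pm 1} \cdots n(\gamma_k)^{\pm 1} = 1
  \]
  in $F$, with $k \ge 1$. Since $n$ is injective, two adjacent letters could cancel only if two
  distinct edges had the same index $\gamma$ and either the same source or the same target. That
  cannot happen, as $g^q_\gamma$ is an injective function. So the word is reduced, which is
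  impossible in a free group. Thus $\Pi$ is a pattern.

  Take $\alpha < \delta$ so large that $\vec x = \vec z \rest \alpha$ is injective and no member of
  $q$ has height strictly between $\alpha$ and $\delta$. Let
  \[
    \bar q = (q \cap N) \,\cup\, \Pi(\vec x) \,\cup\,
    \{m|n : m \in q \text{ is a marker of height less than } \delta\}.
  \]
  Every member of $\bar q$ lies in $N$ and is a truncation of a member of $q$; for the markers $m|n$,
  this is clause (c). So $\bar q \in \PP \cap N$ by Lemma~\ref{lem:trunc}(1), and (1) holds.

  Given $D$, Lemma~\ref{lem:generic} provides $\beta < \delta$ with
  $\vec w = \vec z \rest \beta \in D$. Note that $\vec w \in N$. Let $r \le \bar q$ lie in $N$ and end
  in $\Pi(\vec w)$. We check that each $u \in q$ agrees with each $v \in r$, using that $v \in N$,
  $\supp(v) \subseteq N$ and $\height(v) \le \beta$.
  \begin{itemize}
    \item If $u$ is an arrow whose index is not in $N$, there is nothing to check.
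    \item If $u$ is an arrow with index in $N$ and height less than $\delta$, then
    $u \in q \cap N \subseteq r$.
    \item If $u$ is an arrow with index in $N$ and height at least $\delta$, then its truncation to
    level $\beta$ is in $\Pi(\vec w) \subseteq r$. Apply Lemma~\ref{lem:trunc}(2).
    \item If $u$ is a marker of height less than $\delta$, then $u|n \in r$. Apply
    Lemma~\ref{lem:trunc}(2).
    \item If $u$ is a marker of height at least $\delta$, apply Lemma~\ref{lem:trunc}(3) to $u$ and
    $n$. \qedhere
  \end{itemize}
\end{proof}

\subsection{Two dense sets of tuples}\label{sub:dense}

We will apply Reflection to two kinds of dense sets. The first is used for properness and for keeping
$T$ Suslin, and the second for approximation.

\begin{lemma}\label{lem:suslin}
  Suppose that $\Pi$ is a pattern, $p$ ends in $\Pi(\vec x)$, and $E$ is a dense open subset of
  $\PP \times T$. Let $D$ consist of those $\vec w \in T_{\vec x}$ for which some $r \le p$ ends in
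  $\Pi(\vec w)$ and satisfies $(r,w_0) \in E$. Then $D$ is dense in $T_{\vec x}$.
\end{lemma}

\begin{proof}
  Let $\vec y \ge \vec x$. By Lifting, $p \cup \Pi(\vec y)$ is a condition. Extend
  $(p \cup \Pi(\vec y), y_0)$ to some $(r,t) \in E$, and raise $t$ until its height is at least that
  of every member of $r$. Steering gives $\vec w \ge \vec y$ with $w_0 = t$ such that
  $r \cup \Pi(\vec w)$ witnesses $\vec w \in D$.
\end{proof}

\begin{lemma}\label{lem:split}
  Suppose that
  \begin{itemize}
    \item $\Pi$ is a pattern and $p$ ends in $\Pi(\vec x)$;
    \item $\mu < \kappa$ is a cut, $\lambda$ is an ordinal, and $p$ forces that
    $\dot b \subseteq \lambda$ and $\dot b \notin V[\dot G_\mu]$.
  \end{itemize}
  Let $D$ consist of those $\vec w \in T_{\vec x}$ for which there are $r_0, r_1 \le p$ and
  $\varepsilon < \lambda$ such that
  \begin{itemize}
    \item $r_0$ and $r_1$ both end in $\Pi(\vec w)$;
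    \item $r_0 \rest \mu$ and $r_1 \rest \mu$ are compatible;
    \item $r_0$ and $r_1$ decide ``$\varepsilon \in \dot b$'' in opposite ways.
  \end{itemize}
  Then $D$ is dense in $T_{\vec x}$.
\end{lemma}

\begin{proof}
  Let $\vec y \ge \vec x$. Replacing $p$ by $p \cup \Pi(\vec y)$, we may assume that $p$ ends in
  $\Pi(\vec y)$. Choose immediate successors $\vec y^0$ and $\vec y^1$ of $\vec y$ that differ in
  every coordinate. By Lifting, $p^* = p \cup \Pi(\vec y^0) \cup \Pi(\vec y^1)$ is a condition.

  Let $K$ be $\PP_\mu$-generic over $V$ with $p^* \rest \mu \in K$. As with any quotient, a subset of
  $\PP$ in $V$ that is dense below a member of $\PP/K$ contains an extension of that member in
  $\PP/K$. Also, since restriction commutes with unions,
  \begin{equation}\label{eq:union}
    \text{a condition contained in the union of two members of } \PP/K \text{ is in } \PP/K.
  \end{equation}

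  There are $s_0, s_1 \le p^*$ in $\PP/K$ that decide some statement ``$\varepsilon \in \dot b$'' in
  opposite ways. Otherwise the value of $\dot b$ under any generic $G \ni p^*$ with $G_\mu = K$ could
  be computed in $V[K]$. By Steering, we can extend these conditions in $\PP/K$ so that each $s_i$
  ends in $\Pi(\vec w^i)$ for some $\vec w^i \ge \vec y^i$.

  By Lifting, $p \cup \Pi(\vec w^0) \cup \Pi(\vec w^1)$ is a condition, and by \eqref{eq:union} it is
  in $\PP/K$. Extend it to some $r_0 \in \PP/K$ that decides ``$\varepsilon \in \dot b$'', and let
  $s_i$ be the condition that decides the other way. By Steering, we can extend $r_0$ in $\PP/K$ so
  that it ends in $\Pi(\vec w)$ for some $\vec w \ge \vec w^i$. By Lifting,
  $r_1 = s_i \cup \Pi(\vec w)$ is a condition ending in $\Pi(\vec w)$, and by \eqref{eq:union} it is
  in $\PP/K$. So $r_0 \rest \mu$ and $r_1 \rest \mu$ both lie in $K$ and are compatible. The objects
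  $r_0$, $r_1$ and $\varepsilon$ belong to $V$, and they witness there that $\vec w \in D$.
\end{proof}

\subsection{Preservation, approximation, and Theorem A}

\begin{theorem}\label{thm:approx}
  The forcing $\PP$ is proper. If $G$ is $\PP$-generic over $V$, then
  \begin{enumerate}
    \item $T$ is Suslin in $V[G]$;
    \item for every cut $\mu < \kappa$, the pair $(V[G_\mu], V[G])$ has the $\omega_1$-approximation
    property.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Fix $p \in \PP$, a suitable $N$ containing $p$, and a marker $n$ for $N$. Let
  $\delta = N \cap \omega_1$. By \eqref{eq:top}, $p \cup \{n\}$ is a condition. When a name is
  considered below, we take $N$ to contain it and its accompanying parameters.

  Let $E \in N$ be dense open in $\PP \times T$, let $q \le p \cup \{n\}$, and let $z \in T_\delta$.
  Obtain $\Pi$, $\vec x$ and $\bar q$ from Reflection. The dense set $D$ that Lemma~\ref{lem:suslin}
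  gives for $\bar q$ belongs to $N$. Choose $\vec w \in D \cap N$ as in Reflection, and choose in $N$
  a witness $r$ to $\vec w \in D$. Then
  \[
    (r,w_0) \in E \cap N, \qquad w_0 < z, \qquad r \text{ is compatible with } q.
  \]
  (This is Miyamoto's criterion \cite{miyamoto}.) Applied to sets of the form $E' \times T$, it shows
  that $p \cup \{n\}$ is $(N,\PP)$-generic. So $\PP$ is proper. If $\dot A$ names a maximal antichain
  of $T$, apply it to the set of pairs $(r,t)$ such that $r$ forces $t$ to extend a member of
  $\dot A$. We see that $p \cup \{n\}$ forces every node of $T_\delta$ to extend a member of
  $\dot A$, and hence forces $\dot A$ to be countable. This proves (1).

  For (2), suppose that $p$ forces $\dot b \subseteq \lambda$ and $\dot b \notin V[\dot G_\mu]$. It is
  enough to show that $p \cup \{n\}$ forces $\dot b \cap N \notin V[\dot G_\mu]$. If not, then some
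  $q \le p \cup \{n\}$ forces $\dot b \cap N = \dot a$, where $\dot a$ is a $\PP_\mu$-name. Obtain
  $\Pi$, $\vec x$ and $\bar q$ from Reflection, using any $z \in T_\delta$. Since
  $p \subseteq q \cap N \subseteq \bar q$, Lemma~\ref{lem:split} applies to $\bar q$ and gives a dense
  set $D \in N$. Choose $\vec w \in D \cap N$ as in Reflection, with witnesses
  $r_0, r_1, \varepsilon \in N$.

  Then $q \cup r_0$ and $q \cup r_1$ are conditions, and they decide ``$\varepsilon \in \dot a$'' in
  opposite ways. The conditions $q \rest \mu$, $r_0 \rest \mu$ and $r_1 \rest \mu$ are pairwise
  compatible, so their union is in $\PP_\mu$. Extend it to some $s \in \PP_\mu$ that decides
  ``$\varepsilon \in \dot a$''. By Lemma~\ref{lem:rest}, $s$ is compatible with both $q \cup r_0$ and
  $q \cup r_1$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:model}
  Let $G$ be $\PP$-generic over $V$. Then, in $V[G]$,
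  \begin{enumerate}
    \item $\kappa = \omega_2$;
    \item $T$ is an almost Kurepa Suslin tree;
    \item if $\kappa$ is supercompact in $V$, then $\GMP$ holds.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By \eqref{eq:top} and genericity, any two ordinals below $\kappa$ lie in the domain of a single
  marker in $\bigcup G$.

  (1) Properness preserves $\omega_1$, and the $\kappa$-cc preserves $\kappa$. Fix $\gamma < \kappa$.
  The countable sets $\dom(m) \cap \gamma$, for markers $m \in \bigcup G$ with $\gamma \in \dom(m)$,
  cover $\gamma$. By clause (c), two such markers of equal height give the same set. Hence
  $|\gamma| \le \omega_1$.

  (2) The tree $T$ is Suslin by Theorem~\ref{thm:approx}. By Extension, each
  $g_\gamma = \bigcup_{p \in G} g^p_\gamma$ is an automorphism of $T$. Given $\gamma \ne \gamma'$,
  take a marker $m \in \bigcup G$ with both in its domain. For every $x$ on level $\height(m)$,
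  \[
    c(g_\gamma(x)) = c(x) \cdot m(\gamma) \ne c(x) \cdot m(\gamma') = c(g_{\gamma'}(x)).
  \]
  Forcing with $T$ preserves cardinals and adds a cofinal branch $b$. By the display, the branches
  $g_\gamma[b]$, for $\gamma < \kappa$, are pairwise distinct.

  (3) Fix a regular $\theta \ge \kappa$, let $H = H(\theta)^{V[G]}$, and let $C \in V[G]$ be a club in
  $\power_\kappa(H)$. Note that $C \subseteq H$. In $V$, let $j : V \to M$ witness that $\kappa$ is
  $|H(\theta)|$-supercompact. Since $j$ fixes $V_\kappa$ pointwise, $j(\PP) \cap V_\kappa = \PP$. In
  $M$, the ordinal $\kappa$ is a cut below $j(\kappa)$. We may therefore force over $V[G]$ with
  $j(\PP)/G$ to obtain a $j(\PP)$-generic $G'$ with $G' \cap \PP = G$, and lift $j$ to
  $j : V[G] \to M[G']$. By Theorem~\ref{thm:approx} in $M$, the pair $(M[G],M[G'])$ has the
  $\omega_1$-approximation property.

  As $\PP \subseteq V_\kappa$ has the $\kappa$-cc, $H$ consists of the values of the names in
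  $H(\theta)^V$. By the closure of $M$, it follows that $H = H(\theta)^{M[G]}$ and
  $j \rest H \in M[G']$. Let $X = j[H]$, so that $X \prec j(H)$. In $M[G']$, the set
  $j[C] = j(C) \cap X$ is a directed subset of $j(C)$ of size less than $j(\kappa)$. Its union is
  $X$, because $j(y) = j[y]$ for $y \in C$. Thus $X \in j(C)$.

  It remains to see that $X$ is guessing in $M[G']$. Let $x \in H$, and let $d \in M[G']$ be a subset
  of $j(x)$ whose intersection with each countable member of $X$ is in $X$. Put
  $e = \{a \in x \mid j(a) \in d\}$, which is in $M[G']$. If $z \subseteq x$ is a countable set in
  $M[G]$, then $z \in H$. So $d \cap j(z) = j(y)$ for some $y \in H$, and then $e \cap z = y$ is in
  $M[G]$. By the approximation property, $e \in M[G]$, and hence $e \in H$. Now $j(e) \in X$ and
  $j(e) \cap X = j[e] = d \cap X$, as required. By elementarity, $C$ contains a guessing model in
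  $V[G]$.
\end{proof}

\begin{proof}[Proof of Theorem A]
  Let $\kappa$ be supercompact. First add a Cohen subset of $\omega_1$. This forces $\diamondsuit$
  and, being a forcing of size less than $\kappa$, keeps $\kappa$ supercompact. Take $T$ from
  Fact~\ref{fact:free} and $c$ from Subsection~\ref{sub:label}, and force with $\PP$. By
  Theorem~\ref{thm:model}, $T$ is an almost Kurepa Suslin tree and $\GMP$ holds in the extension.
  There, $T$ is a ccc forcing of size $\omega_1$ that adds a Kurepa tree, so it forces the failure of
  $\GMP$ by Fact~\ref{fact:wkh}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inacc}]
  Use the same two forcings with $\kappa$ inaccessible, and let $V$ denote the model after the first.
  By Theorem~\ref{thm:model}, we need only show that there is no weak Kurepa tree in $V[G]$. Let $S$
  be a tree of height $\omega_1$ with underlying set $\omega_1$. By the $\kappa$-cc,
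  $S \in V[G_\mu]$ for some cut $\mu < \kappa$. In that model $\kappa$ is still inaccessible, so $S$
  has fewer than $\kappa$ cofinal branches there. A cofinal branch of $S$ in $V[G]$ meets any
  countable set in the same way as the set of predecessors of one of its nodes does. By
  Theorem~\ref{thm:approx}(2), it therefore belongs to $V[G_\mu]$. So $S$ has fewer than
  $\kappa = \omega_2$ cofinal branches in $V[G]$.
\end{proof}

\section{An open question}\label{sect:questions}

Lambie-Hanson and Stejskalov\'a \cite{lhs} ask whether the tree property at $\omega_2$ survives
forcing with the Suslin tree over their model. The same can be asked of the model constructed here.

\begin{question}
  Let $\kappa$ be supercompact and let $G$ be $\PP$-generic. Does $T$ force, over $V[G]$, that the
  tree property holds at $\omega_2$?
\end{question}

A negative answer would show that a ccc forcing can destroy the tree property at $\omega_2$, a
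problem listed as open in \cite{lhs}.

\end{document}
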